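\documentclass[11pt, a4paper, english]{smfart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Weil classes modulo 2 at the generic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hodge conjecture predicts that an integral Hodge class of positive degree vanishes modulo $2$ on a dense Zariski open set. We prove this for the Weil classes on a complete family of abelian varieties of split Weil type over $\QQ(i)$, in every even dimension. We also prove a case of the analogous prediction of the generalized Hodge conjecture, again in every even dimension. Finally, we show that in families of abelian varieties the generic vanishing of a decomposable middle class modulo $2$ is a condition of codimension at most one. The algebraicity of the Weil classes remains open.
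\end{abstract}

\section{Introduction}

A complex abelian variety $A$ of dimension $2n$ is of Weil type if an imaginary quadratic field $K$ acts on it up to isogeny, with each embedding of $K$ occurring $n$ times on the tangent space. The plane
\[
W(A)\coloneqq {\textstyle\bigwedge}_K^{2n}H^1(A,\QQ)\subset H^{2n}(A,\QQ)
\]
then consists of Hodge classes, called Weil classes \cite{weil, vG94}. A compatible polarization gives a Hermitian form on $H_1(A,\QQ)$, and $A$ is called split if this form is hyperbolic. Polarized varieties of Weil type depend on $n^2$ moduli.

After the work of Schoen \cite{schoen} and van Geemen \cite{vG96} on particular fields, Markman proved that Weil classes are algebraic on all fourfolds and on split sixfolds \cite{markman23, markman25}. Floccari \cite{floccari} obtained the Hodge conjecture for all powers of split fourfolds by means of K3 surfaces and varieties of generalized Kummer type. In higher dimension, Weil classes are known to be algebraic on Schoen's generalized Prym varieties \cite{schoen} and on varieties with complex multiplication (\cite{openai}, see \cite{milne}). A proof announced by OpenAI for split eightfolds was withdrawn; see \cite{LS}.

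This article concerns a consequence of the Hodge conjecture which can be tested with finite coefficients. We say that a cohomology class on a smooth irreducible variety \emph{vanishes generically} if it restricts to zero on a non-empty Zariski open subset. By the Bloch--Kato conjecture, now a theorem, an integral class which vanishes generically over $\QQ$ does so over $\ZZ$ (Proposition \ref{prop:torsionfree}). Hence a single integral Weil class which does not vanish generically modulo $2$ would refute the \emph{rational} Hodge conjecture. Non-vanishing modulo a prime is known for many classes which are not Hodge, by the methods of Bloch--Esnault \cite{BE}, Gabber \cite{gabber} and Farb--Kisin--Wolfson \cite{FKW}.

Our first result verifies the prediction on a complete family in each even dimension. We call \emph{standard Gaussian} a principally polarized abelian variety with a compatible action of $\ZZ[i]$ whose Hermitian lattice is a sum of unimodular hyperbolic planes (Definition \ref{def:standard}). Every variety of split Weil type over $\QQ(i)$ is isogenous to one of these.

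\begin{theorem}\label{thm:gauss}
Let $A$ be a standard Gaussian abelian variety of dimension $2n\geq 4$. Then:
\begin{enumerate}[label=(\roman*)]
\item every integral Weil class on $A$ vanishes generically modulo $2$;
\item if $A$ is very general, the same holds for every integral Hodge class of positive degree on $A$.
\end{enumerate}
\end{theorem}

Statement $(i)$ does not follow from the structure of the polarized cohomology ring. Indeed, it fails for the parallel transport of the Weil classes to a very general principally polarized deformation of $A$ (Remark \ref{rmk:notformal}).

Grothendieck's generalized Hodge conjecture \cite{grothendieck} makes the same prediction for any sub-Hodge structure of $H^k$ without $(k,0)$-part. Let $A$ have dimension $g=2m$ and an automorphism $\sigma$ with $\sigma^2+\sigma+1=0$. Let $p$ and $q$ be the multiplicities of the two eigenvalues of $\sigma$ on the tangent space, and let $H_+$ and $H_-$ be its eigenspaces in $H^1(A,\CC)$. There is a sub-Hodge structure $B(A)\subset H^g(A,\QQ)$ with complexification $\bigwedge^mH_+\otimes\bigwedge^mH_-$. It has no $(g,0)$-part exactly when $p\neq q$.

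\begin{theorem}\label{thm:odd}
Let $A$ be an abelian variety of dimension $g$. Let $\sigma$ be an automorphism of odd order, with finitely many fixed points, which acts non-trivially on $H^{g,0}(A)$. Then:
\begin{enumerate}[label=(\roman*)]
\item every $\sigma$-invariant class of the form $x_1\cdots x_g$, with $x_j\in H^1(A,\FF_2)$, vanishes generically;
\item if $\sigma$ has order $3$ and $g$ is even, every integral class in $B(A)$ vanishes generically modulo $2$.
\end{enumerate}
\end{theorem}

In $(ii)$, the hypothesis on $H^{g,0}(A)$ means that $p\not\equiv q \bmod 3$.

Our third result describes how generic vanishing varies in families. Although Hodge loci in degree $g$ typically have large codimension, their analogues modulo $2$ are divisors.

\begin{theorem}\label{thm:purity}
Let $\mathcal{A}\to S$ be a projective abelian scheme of relative dimension $g$ over a smooth connected complex variety. Let $x_1,\dots,x_g$ be flat sections of the local system of the groups $H^1(\mathcal{A}_t,\FF_2)$. The set of $t\in S$ such that $x_1\cdots x_g$ vanishes generically on $\mathcal{A}_t$ is either $S$ or a countable, possibly empty, union of divisors.
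\end{theorem}

These divisors are the zero loci of explicit resultants. When $2$ splits in $K$, it follows that the algebraicity of the Weil classes forces one of the resultants to vanish identically on each Weil family (Corollary \ref{cor:split}).

All of this falls short of the Hodge conjecture. We construct no new algebraic class with rational coefficients, and our arguments apply neither to odd primes nor to higher powers of $2$.

We now outline the proofs. By the Milnor conjecture, $x_1\cdots x_g$ vanishes generically if and only if a Pfister form over $\CC(A)$ is isotropic. Clearing denominators turns this into a homogeneous system of quadratic equations for sections of ample line bundles. In degree $g=\dim A$ the system has exactly as many equations as unknowns, for every ample line bundle. This gives Theorem \ref{thm:purity}. An automorphism can create an excess of unknowns in one eigenspace, and we detect the excess with the holomorphic Lefschetz formula. This gives Theorem \ref{thm:odd}; the argument is in the spirit of the Borsuk--Ulam type results of Atiyah and Tall \cite{AT}. For Theorem \ref{thm:gauss} we write down a solution in theta functions. Special relations among theta functions on Gaussian abelian varieties were found and used by van Geemen \cite{vG96} and Beauville \cite{beauville}, and our identity is of the same origin. What we add is its interpretation in Galois cohomology.

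\section{Symbols and quadratic forms}

\subsection{}
Varieties are defined over $\CC$, and automorphisms of abelian varieties fix the origin. For $X$ smooth and irreducible, a class in $H^k(X,\FF_2)$ vanishes generically if and only if its image in the Galois cohomology group $H^k(\CC(X),\FF_2)$ is zero. Such classes form an ideal, which contains the classes of divisors.

\begin{proposition}\label{prop:torsionfree}
Let $\alpha\in H^k(X,\ZZ)$. If the image of $\alpha$ in $H^k(X,\QQ)$ vanishes generically, then so do $\alpha$ and its reduction modulo $2$.
\end{proposition}
\begin{proof}
The hypothesis says that $\alpha$ is torsion in the generic stalk of the Zariski sheaf $\mathcal{H}^k_X(\ZZ)$. This sheaf is torsion-free by \cite[Th\'eor\`eme 3.1]{CTV}.
\end{proof}

\subsection{}
Let $F$ be a field containing $\CC$. We identify $H^1(F,\FF_2)$ with $F^{\times}/F^{\times 2}$ and write $(f)$ for the class of $f$. Given $f_1,\dots,f_r\in F^\times$ and $J\subset\{1,\dots,r\}$, we put $f_J\coloneqq\prod_{j\in J}f_j$.

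\begin{theorem}[\cite{EL, AP, voevodsky}]\label{thm:pfister}
The cup product $(f_1)\cdots(f_r)\in H^r(F,\FF_2)$ is zero if and only if the Pfister form $\sum_J f_J\,a_J^2$ has a non-trivial zero $(a_J)\in F^{2^r}$.
\end{theorem}

Theorems \ref{thm:gauss} and \ref{thm:odd} use only the elementary ``if'' direction.

\subsection{}\label{subsec:symbols}
Let $A$ be an abelian variety of dimension $g$, with lattice $\Lambda=H_1(A,\ZZ)$. The ring $H^\bullet(A,\FF_2)$ is the exterior algebra on $H^1(A,\FF_2)=\Hom(\Lambda,\FF_2)$. For a subspace $V\subset H^1(A,\FF_2)$ of dimension $r$, we let $s_V\in H^r(A,\FF_2)$ be the product of the elements of a basis of $V$. This does not depend on the basis, and $s_V$ determines $V$.

Let $\phi\colon A_V\to A$ be the isogeny of degree $2^r$ given by the sublattice of $\Lambda$ on which $V$ vanishes. If a basis of $V$ restricts to $(f_1),\dots,(f_r)$ at the generic point, then $\CC(A_V)=\CC(A)(\sqrt{f_1},\dots,\sqrt{f_r})$. For $u=\sum_Ja_J\sqrt{f_J}$ we have
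\begin{equation}\label{eq:traceform}
\Tr_{\CC(A_V)/\CC(A)}(u^2)=2^r\sum_Jf_J\,a_J^2 .
\end{equation}
For any line bundle $L$ on $A$, the trace of $\phi$ defines a homogeneous quadratic map
\[
Q_L\colon H^0(A_V,\phi^*L)\longrightarrow H^0(A,L^{2}),\qquad Q_L(s)\coloneqq\Tr(s^2).
\]

\begin{proposition}\label{prop:criterion}
Let $L$ be an ample line bundle on $A$.
\begin{enumerate}[label=(\roman*)]
\item The class $s_V$ vanishes generically if and only if $Q_{L^k}$ has a non-trivial zero for some $k\geq1$.
\item If $\dim V=g$, the source and the target of $Q_L$ have the same dimension.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem \ref{thm:pfister} and \eqref{eq:traceform}, $s_V$ vanishes generically if and only if $\Tr(u^2)=0$ for some non-zero $u\in\CC(A_V)$. Given such a $u$, take $k$ large and a non-zero $t\in H^0(A,L^k)$ vanishing to high order along the image of the poles of $u$. Then $s=u\cdot\phi^*t$ is a regular section, and $Q_{L^k}(s)=t^2\Tr(u^2)=0$. Conversely, dividing a non-trivial zero of $Q_{L^k}$ by the pull-back of a non-zero section of $L^k$ gives such a $u$. This proves $(i)$.

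If $\dim V=g$, then $\phi$ has degree $2^g$. Riemann--Roch gives $h^0(\phi^*L)=2^gh^0(L)=h^0(L^2)$, which is $(ii)$.
\end{proof}

\subsection{}\label{subsec:resultants}
Recall that $N$ quadratic forms in $N$ variables have a non-trivial common zero if and only if their resultant vanishes. The resultant is a polynomial in their coefficients.

\begin{proof}[Proof of Theorem \ref{thm:purity}]
If the $x_j$ are linearly dependent, their product is zero and there is nothing to prove. Otherwise they span a local system $V$ of rank $g$, and the isogenies of \S\ref{subsec:symbols} form a finite \'etale isogeny $\phi\colon\mathcal{A}_V\to\mathcal{A}$ over $S$.

Let $\mathcal{L}$ be a relatively ample line bundle on $\mathcal{A}$, and let $k\geq 1$. The direct images on $S$ of $\phi^*\mathcal{L}^k$ and of $\mathcal{L}^{2k}$ are vector bundles whose formation commutes with base change. They have the same rank $N$ by Proposition \ref{prop:criterion}.$(ii)$. On an open set where both are trivial, $Q_{\mathcal{L}^k}$ is given by $N$ quadratic forms in $N$ variables with regular coefficients. Let $R_k$ be their resultant.

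The zero sets of these regular functions glue to a closed subset $D_k\subset S$, namely the set of points over which $Q_{\mathcal{L}^k}$ has a non-trivial zero. Being locally defined by one equation, $D_k$ is empty, of pure codimension one, or equal to $S$. By Proposition \ref{prop:criterion}.$(i)$, the set in the statement is $\bigcup_kD_k$.
\end{proof}

\subsection{}
The first alternative of Theorem \ref{thm:purity} does not always hold. The following lemma is an instance of Gabber's degeneration argument \cite{gabber}.

\begin{lemma}\label{lem:general}
Let $A$ be a very general principally polarized abelian variety, and let $V\subset H^1(A,\FF_2)$ be a Lagrangian subspace. Then $s_V$ does not vanish generically.
\end{lemma}
\begin{proof}
The monodromy group acts transitively on Lagrangian subspaces, so the pairs $(A,V)$ are parametrized by a smooth connected variety. By Theorem \ref{thm:purity}, it is enough to give one example.

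Let $t\in\CC$ be transcendental, let $E$ be the curve $y^2=x(x-1)(x-t)$, and let $A=E^g$. Let $V$ be spanned by the classes of the \'etale double covers obtained by adjoining $\sqrt{x_j}$, for $j=1,\dots,g$. This subspace is Lagrangian.

Choose a valuation of $\CC$ which is trivial on $\QQ$ and positive on $t$. Its residue field $\kappa$ is algebraically closed of characteristic $0$. Extend it to the Gauss valuation of $\CC(x_1,\dots,x_g)$, and then to $\CC(A)$. The residue field is $\kappa(u_1,\dots,u_g)$, where $u_j$ is the residue of $y_j/x_j$, and the residue of $x_j$ is $1+u_j^2$.

A non-trivial zero of $\sum_Jx_Ja_J^2$ could be scaled to have integral coordinates, one of them a unit. It would then reduce to a non-trivial zero of $\sum_J\prod_{j\in J}(1+u_j^2)\,a_J^2$. This is impossible. Indeed, for the lexicographic valuation with parameters $u_j-\sqrt{-1}$, the non-zero terms of this sum have distinct values in $\ZZ^g/2\ZZ^g$. We conclude by Theorem \ref{thm:pfister}.
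\end{proof}

\section{Weil classes on Gaussian abelian varieties}

\subsection{}
Let $A$ be a polarized abelian variety with lattice $\Lambda$ and Riemann form $E$. Let $\iota$ be an automorphism of $A$ which preserves $E$ and satisfies $\iota^2=-1$. Then $\Lambda$ is a $\ZZ[i]$-module, with the Hermitian form $H(x,y)\coloneqq E(\iota x,y)+iE(x,y)$.

\begin{definition}\label{def:standard}
We say that $A$ is standard Gaussian if $\Lambda$ has a $\ZZ[i]$-basis $e_1,f_1,\dots,e_n,f_n$ such that $H(e_j,e_k)=H(f_j,f_k)=0$ and $H(e_j,f_k)=\delta_{jk}$.
\end{definition}

In this case $E$ is unimodular. Moreover, $H$ has signature $(n,n)$, so $A$ is of split Weil type, of dimension $g=2n$. Conversely, on any variety of split Weil type over $\QQ(i)$, the $\ZZ[i]$-span of a rational hyperbolic basis defines an isogenous standard Gaussian variety.

For the rest of this section $A$ is standard Gaussian. We let
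\[
V\coloneqq H^1(A,\FF_2)^{\iota}=\Hom\bigl(\Lambda/(1+i)\Lambda,\FF_2\bigr),
\]
a subspace of dimension $2n$.

\subsection{}\label{subsec:coordinates}
Write the elements of $\Lambda$ as $\sum_j(u_je_j+v_jf_j)$, with $u_j=\alpha_j+i\beta_j$ and $v_j=\gamma_j+i\delta_j$. The linear forms $\alpha_j,\beta_j,\gamma_j,\delta_j$ are a basis of $H^1(A,\ZZ)$. Up to sign, the class of the polarization is
\[
\theta=\sum_j\theta_j,\qquad \theta_j\coloneqq\beta_j\gamma_j-\alpha_j\delta_j .
\]
Let $w\coloneqq\prod_ju_jv_j\in H^{2n}(A,\ZZ[i])$. The plane $W(A)$ is spanned by $\re w$ and $\im w$. These two classes involve disjoint sets of monomials, with coefficients $\pm1$. They are therefore a basis of the lattice of integral Weil classes.

\begin{lemma}\label{lem:reduction}
There is a class $\eta\in H^{2n-2}(A,\FF_2)$ such that $\re w\equiv s_V+\theta\eta$ and $\im w\equiv\theta\eta$ modulo $2$.
\end{lemma}
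\begin{proof}
The classes $\alpha_j+\beta_j$ and $\gamma_j+\delta_j$ form a basis of $V$. Thus $s_V=\prod_js_j$, where $s_j\coloneqq(\alpha_j+\beta_j)(\gamma_j+\delta_j)$. Modulo $2$ we have
\[
u_jv_j=(\alpha_j\gamma_j-\beta_j\delta_j)+i(\alpha_j\delta_j+\beta_j\gamma_j)\equiv s_j+(1+i)\theta_j,
\qquad \theta_js_j\equiv0 .
\]
Put $\eta\coloneqq\sum_j\prod_{k\neq j}s_k$. As $(1+i)^2\equiv 0$, we obtain
\[
w\equiv s_V+(1+i)\sum_j\theta_j\prod_{k\neq j}s_k\equiv s_V+(1+i)\theta\eta .\qedhere
\]
\end{proof}

\subsection{}\label{subsec:theta}
The sublattices spanned over $\ZZ[i]$ by the $e_j$ and by the $f_j$ are isotropic for $E$ and stable under $\iota$. We may therefore write $A=\CC^g/(\ZZ^g\oplus\tau\ZZ^g)$, with $\tau$ in the Siegel upper half-space, in such a way that
\[
\iota(k+\tau l)={}^tM^{-1}k+\tau Ml
\]
for a matrix $M\in\mathrm{GL}_g(\ZZ)$ with $M^2=-1$. Since $\iota$ is $\CC$-linear, we have
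\begin{equation}\label{eq:invariance}
{}^tM\tau M=\tau .
\end{equation}
The matrix $M$ makes $\ZZ^g$ a free $\ZZ[i]$-module of rank $n$. Hence the kernel and the image of $1+M$ on $\FF_2^g$ are the same subspace $I$, of dimension $n$. We write $I^\perp$ for its orthogonal under the dot product.

Put $\ee(t)\coloneqq\exp(2\pi it)$. For $a,b\in\frac12\ZZ^g$, consider the theta function
\[
\vartheta_{a,b}(z)\coloneqq\sum_{m\in a+\ZZ^g}\ee\bigl(\tfrac12\,{}^tm\tau m+m\cdot(z+b)\bigr).
\]
Its square depends only on the classes of $a$ and $b$ modulo $\ZZ^g$. Translation by $k+\tau l$ multiplies $\vartheta_{a,b}/\vartheta_{0,0}$ by the sign $\ee(a\cdot k-b\cdot l)$. Therefore $\vartheta_{a,b}^2/\vartheta_{0,0}^2$ is a rational function on $A$. Its class in $H^1(\CC(A),\FF_2)$ is the restriction of
\[
x_{a,b}\in\Hom(\Lambda,\FF_2),\qquad x_{a,b}(k+\tau l)\coloneqq 2a\cdot k+2b\cdot l .
\]
From the formula for $\iota$ we get
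\begin{equation}\label{eq:V}
V=\{x_{a,b}\ :\ 2a\in I,\ 2b\in I^\perp\}.
\end{equation}
Let $C$ be the group of those $b\in\frac12\ZZ^g/\ZZ^g$ for which $2b\in I^\perp$. It has order $2^n$.

\begin{lemma}\label{lem:identity}
Let $\mu_0\in\ZZ^g$, and put $a_0\coloneqq\frac12(1+M)\mu_0$. Then
\[
\sum_{b\in C}\ee(\mu_0\cdot b)\,\vartheta_{0,b}^2=\sum_{b\in C}\ee(\mu_0\cdot b)\,\vartheta_{a_0,b}^2 .
\]
\end{lemma}
\begin{proof}
Expand $\vartheta_{a,b}^2$ as a sum over $m,m'\in a+\ZZ^g$, and set $\mu=m+m'$ and $\nu=m-m'$. Then $(\mu,\nu)$ runs over the pairs of vectors in $\ZZ^g$ with $\nu\equiv\mu+2a \bmod 2$. We obtain
\[
\vartheta_{a,b}(z)^2=\sum_{\mu\in\ZZ^g}\ee(\mu\cdot b)\,c(\mu+2a)\,\ee\bigl(\tfrac14\,{}^t\mu\tau\mu+\mu\cdot z\bigr),
\]
where $c(\mu)\coloneqq\sum_{\nu\equiv\mu \bmod 2}\ee(\frac14\,{}^t\nu\tau\nu)$. The number $c(\mu)$ depends only on $\mu$ modulo $2$, and $c(M\mu)=c(\mu)$ by \eqref{eq:invariance}. Summing over $b$ gives
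\[
\sum_{b\in C}\ee(\mu_0\cdot b)\,\vartheta_{a,b}(z)^2=2^n\sum_{\mu}c(\mu+2a)\,\ee\bigl(\tfrac14\,{}^t\mu\tau\mu+\mu\cdot z\bigr),
\]
where $\mu$ now runs over the vectors whose class modulo $2$ lies in $\mu_0+I$.

For such $\mu$ we have $(1+M)\mu\equiv(1+M)\mu_0=2a_0$, that is, $\mu+2a_0\equiv M\mu$ modulo $2$. Hence $c(\mu+2a_0)=c(\mu)$, and the right-hand side is the same for $a=0$ and for $a=a_0$.
\end{proof}

\begin{proposition}\label{prop:short}
There is a subspace $V_0\subset V$ of dimension $n+1$ such that $s_{V_0}$ vanishes generically. In particular, $s_V$ vanishes generically.
\end{proposition}
\begin{proof}
Choose $\mu_0$ whose class modulo $2$ is not in $I$. Then $2a_0$ is a non-zero element of $I$. By \eqref{eq:V}, the classes $x_{a,b}$ with $a\in\{0,a_0\}$ and $b\in C$ form a subspace $V_0\subset V$ of dimension $n+1$.

The functions $\vartheta_{a,b}^2/\vartheta_{0,0}^2$, for these $a$ and $b$, represent each element of $V_0$ exactly once. The diagonal quadratic form with these coefficients is thus isomorphic to the Pfister form of a basis of $V_0$. By Lemma \ref{lem:identity}, a sum of these functions with signs is zero. As $-1$ is a square, the form is isotropic. Theorem \ref{thm:pfister} shows that $s_{V_0}$ vanishes generically, and $s_V$ is a multiple of $s_{V_0}$.
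\end{proof}

\subsection{}
We can now prove our first result.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
The divisor class $\theta$ vanishes generically. By Lemma \ref{lem:reduction} and Proposition \ref{prop:short}, so do $\re w$ and $\im w$ modulo $2$. This proves $(i)$.

If $A$ is very general, its rational Hodge classes are spanned by the powers of $\theta$ and by $W(A)$, by a theorem of Weil (\cite{weil}, see \cite[\S6]{vG94}). Integral classes proportional to a positive power of $\theta$ vanish generically by Proposition \ref{prop:torsionfree}. This settles all degrees but $2n$.

In degree $2n$ the lattice of integral Hodge classes has rank $3$. It contains $\theta^n/n!$, $\re w$ and $\im w$, so it suffices to check that these are linearly independent modulo $2$. Grade the monomials by their degrees in the $n$ groups of variables $\alpha_j,\beta_j,\gamma_j,\delta_j$. The classes $\re w$ and $\im w$ have multidegree $(2,\dots,2)$, and they are independent modulo $2$ by \S\ref{subsec:coordinates}. On the other hand, the component of $\theta^n/n!$ of multidegree $(4,0,2,\dots,2)$ is $(\theta_1^2/2)\,\theta_3\cdots\theta_n$, which is not divisible by $2$. This proves $(ii)$.
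\end{proof}

\begin{remark}\label{rmk:notformal}
The subspace $V$ is Lagrangian by \eqref{eq:V}, and Lemma \ref{lem:reduction} is a topological statement. By Lemma \ref{lem:general}, the parallel transport of $\re w$ to a very general principally polarized abelian variety does not vanish generically modulo $2$.
\end{remark}

\section{Automorphisms of odd order}

\subsection{}
We denote by $d\sigma$ the action of an automorphism $\sigma$ on the tangent space of $A$. Assume that $\sigma$ has finite order and finitely many fixed points. Let $L$ be a $\sigma$-linearized ample line bundle such that $\sigma$ acts trivially on its fibres over the fixed points. As $L$ has no higher cohomology, the holomorphic Lefschetz formula \cite{AB} reads
\begin{equation}\label{eq:lefschetz}
\tr\bigl(\sigma^*\,|\,H^0(A,L)\bigr)=\frac{|A^\sigma|}{\det(1-d\sigma)} .
\end{equation}
The number of fixed points is $|A^\sigma|=|\det(1-d\sigma)|^2$.

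\begin{proposition}\label{prop:odd}
Let $\sigma$ be an automorphism of $A$ of odd order with finitely many fixed points. Let $V\subset H^1(A,\FF_2)$ be a $\sigma$-stable subspace of dimension $g=\dim A$. If $s_V$ does not vanish generically, then $\det(1+d\sigma)=1$ and $\det(d\sigma)=1$.
\end{proposition}
\begin{proof}
Let $r$ be the order of $\sigma$, let $L_0$ be an ample line bundle, and put $L\coloneqq\bigotimes_{j=0}^{r-1}(\sigma^j)^*L_0$. Cyclic permutation of the factors linearizes $L$, with trivial action on the fibres over the fixed points. Since $V$ is stable, $\sigma$ lifts to $A_V$, with the same differential. The induced linearization of $\phi^*L$ is again trivial over the fixed points. The map
\[
Q_L\colon U\coloneqq H^0(A_V,\phi^*L)\longrightarrow U'\coloneqq H^0(A,L^2)
\]
commutes with $\sigma^*$. Being quadratic, it sends the eigenspace $U_\lambda$ into the eigenspace $U'_{\lambda^2}$, for every $r$-th root of unity $\lambda$.

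Assume that $s_V$ does not vanish generically. By Proposition \ref{prop:criterion}.$(i)$, $Q_L$ has no non-trivial zero. A homogeneous system with fewer equations than unknowns always has one, so $\dim U_\lambda\leq\dim U'_{\lambda^2}$ for all $\lambda$. Squaring permutes the $r$-th roots of unity, and $\dim U=\dim U'$ by Proposition \ref{prop:criterion}.$(ii)$. Hence all these inequalities are equalities, and
\[
\tr(\sigma^*\,|\,U')=\sum_\lambda\lambda^2\dim U_\lambda=\tr\bigl((\sigma^2)^*\,|\,U\bigr).
\]

As $r$ is odd, $\sigma$ and $\sigma^2$ have the same fixed points. Their number is the same on $A$ and on $A_V$, since it depends only on $d\sigma$. Applying \eqref{eq:lefschetz} to both sides, we get $\det(1-d\sigma)=\det(1-d\sigma^2)$, that is, $\det(1+d\sigma)=1$. The eigenvalues of $d\sigma$ are roots of unity, so complex conjugation gives $\det(1+d\sigma^{-1})=1$. The quotient of these two determinants is $\det(d\sigma)$, which is therefore $1$.
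\end{proof}

\subsection{}
For an automorphism of order $3$, it remains to compute the span of the invariant decomposable classes.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
A non-zero class $x_1\cdots x_g$ equals $s_V$ for a unique subspace $V$. If the class is $\sigma$-invariant, then $V$ is $\sigma$-stable. As $\sigma$ acts on $H^{g,0}(A)$ by $\det(d\sigma)\neq1$, statement $(i)$ follows from Proposition \ref{prop:odd}.

Assume now that $\sigma$ has order $3$ and that $g=2m$. Then $\sigma^2+\sigma+1=0$, because $\sigma$ has finitely many fixed points. Let $\omega$ be a primitive cube root of unity. The decomposition of $H^1$ into eigenspaces is defined over $\ZZ[\omega,\frac13]$. It reduces modulo $2$ to a decomposition $H^1(A,\FF_4)=P\oplus\overline{P}$, where the bar denotes the conjugation of $\FF_4$ over $\FF_2$. If $\mathsf{B}\subset H^g(A,\FF_2)$ is the reduction of the lattice $B(A)\cap H^g(A,\ZZ)$, then
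\[
\mathsf{B}\otimes\FF_4={\textstyle\bigwedge}^mP\otimes{\textstyle\bigwedge}^m\overline{P}.
\]
Let $\mathsf{N}\subset H^g(A,\FF_2)$ be the subspace of classes which vanish generically. We have to show that $\mathsf{N}\otimes\FF_4$ contains
\[
\Phi(y_1,\dots,y_m;z_1,\dots,z_m)\coloneqq y_1\cdots y_m\,\overline{z}_1\cdots\overline{z}_m
\]
for all $y_j,z_j\in P$.

Suppose first that $z_j=y_j$ for all $j$. We may assume that the $y_j$ are linearly independent. The span of the $y_j$ and the $\overline{y}_j$ is stable under conjugation and under $\sigma$. It is therefore $V\otimes\FF_4$ for a $\sigma$-stable subspace $V$ of dimension $g$. The class in question is a multiple of $s_V$, which lies in $\mathsf{N}$ by $(i)$.

We now drop the conditions $z_j=y_j$ one index at a time. Fix the other arguments and write $\psi(y,z)$ for the value of $\Phi$ at $y_j=y$ and $z_j=z$. The map $\psi$ is linear in $y$ and conjugate-linear in $z$. For $\lambda\in\FF_4^\times$ we have
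\[
\psi(y+\lambda z,y+\lambda z)-\psi(y,y)-\psi(z,z)=\overline{\lambda}\,\psi(y,z)+\lambda\,\psi(z,y).
\]
Taking $\lambda=1$ and $\lambda=\omega$, we see that $\psi(y,z)$ is an $\FF_4$-linear combination of values of $\psi$ on the diagonal. By induction on $j$, all values of $\Phi$ lie in $\mathsf{N}\otimes\FF_4$. Hence $\mathsf{B}\subset\mathsf{N}$, which is $(ii)$.
\end{proof}

\section{Weil classes when 2 splits}

\subsection{}
Let $K$ be an imaginary quadratic field in which $2$ splits as $\mathfrak{p}\overline{\mathfrak{p}}$. Let $A$ be of Weil type, of dimension $g$, with an action of the ring of integers $\mathcal{O}_K$. Then $H^1(A,\ZZ_2)=H_{\mathfrak{p}}\oplus H_{\overline{\mathfrak{p}}}$, with both summands of rank $g$. The lattice of integral Weil classes, tensored with $\ZZ_2$, is $\bigwedge^gH_{\mathfrak{p}}\oplus\bigwedge^gH_{\overline{\mathfrak{p}}}$. Its reduction modulo $2$ is thus spanned by the two decomposable classes $s_{\mathfrak{p}}$ and $s_{\overline{\mathfrak{p}}}$ attached to the subspaces $H_{\mathfrak{p}}/2$ and $H_{\overline{\mathfrak{p}}}/2$.

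\begin{corollary}\label{cor:split}
Let $\mathcal{A}\to S$ be a projective family of such abelian varieties over a smooth connected variety. Let $R_k$ be the resultants of \S\ref{subsec:resultants} for the local system $H_{\mathfrak{p}}/2$.
\begin{enumerate}[label=(\roman*)]
\item If the Weil classes of $\mathcal{A}_t$ are algebraic, then $t$ lies on a closed subvariety of codimension at most one along which $s_{\mathfrak{p}}$ vanishes generically.
\item If no $R_k$ vanishes identically, then the Hodge conjecture fails for the very general fibre.
\end{enumerate}
\end{corollary}
\begin{proof}
The proof of Theorem \ref{thm:purity} uses only the local system $V$, and so it applies to $V=H_{\mathfrak{p}}/2$. If the Weil classes of $\mathcal{A}_t$ are algebraic, then $s_{\mathfrak{p}}$ vanishes generically on $\mathcal{A}_t$ by Proposition \ref{prop:torsionfree}. Hence $t\in D_k$ for some $k$, which gives $(i)$. If every $D_k$ is a proper subset of $S$, a very general point lies on none of them, which gives $(ii)$.
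\end{proof}

\subsection{}
By Markman's theorems \cite{markman23, markman25}, some $R_k$ vanishes identically on every such family of fourfolds or of split sixfolds. By the Hodge conjecture for CM abelian varieties \cite{openai}, statement $(i)$ applies to every CM point in every dimension. We do not know whether some $R_k$ vanishes identically on the complete Weil families with $g\geq8$.

\end{document}
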